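\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{}[section]
\newcommand{\Proof}{\noindent{\bf Proof.}\ \ }
\newcommand{\bbox}{\hfill$\blacksquare$\bigbreak}
\newcommand{\step}[2]{\medskip\noindent(#1) {\em #2}\par\medskip\noindent}

\title{Exponentially long intervals of hole lengths}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Scott and Seymour showed that graphs with bounded clique number and large chromatic number have induced cycles in every residue class. We study exact lengths. We prove that if an $n$-vertex graph has bounded clique number, and its chromatic number $k$ exceeds a fixed power of $\log n$, then for some $L$ it has induced cycles of every length from $L$ to $k^{\varepsilon L}$. Here $\varepsilon>0$ depends only on the clique number. Apart from the constants in the exponents, neither the interval nor the hypothesis on $k$ can be improved.

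It follows that, when the clique number is bounded, the largest chromatic number of an $n$-vertex graph with no induced cycle of length $\ell$ is $(\ell n^{1/\ell})^{\Theta(1)}$, throughout the range $4\le \ell\le n$. We also determine which sets of induced cycle lengths force polylogarithmic chromatic number when they are excluded. These include the primes and all sets of positive lower density.
\end{abstract}

\section{Introduction}

Graphs are finite and simple, and logarithms are to base two. We write $|G|$, $\chi(G)$ and $\omega(G)$ for the number of vertices, the chromatic number and the clique number of $G$. A {\em hole} is an induced cycle with at least four vertices, and an {\em $\ell$-hole} is one with exactly $\ell$ vertices.

Which hole lengths are forced by large chromatic number when there is no large clique? The question goes back to Gy\'arf\'as~\cite{gyarfas}. His three conjectures on holes are all contained in the following theorem of Scott and Seymour~\cite{residue}.

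\begin{thm}\label{residues}
Given positive integers $\kappa$ and $\ell$, if $\omega(G)\le\kappa$ and $\chi(G)$ is large enough, then the hole lengths of $G$ meet every residue class modulo $\ell$.
\end{thm}

They also found two holes of consecutive lengths, and for triangle-free graphs any number of them~\cite{consecutive}. These results do not control how long the holes are, so they say little about a set of lengths such as the primes. A set $F$ of integers is {\em constricting} if, among graphs with no hole of length in $F$, the chromatic number is bounded by a function of the clique number. Scott and Seymour~\cite{survey} ask which sets are constricting, and one of the conjectures they list would imply that positive lower density is sufficient. The basic obstruction is the construction of Erd\H{o}s~\cite{erdos}, which we quote in the form given in~\cite[Chapter VII]{bollobas}.

\begin{thm}\label{girth}
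For all integers $k,g\ge4$ there is a graph with $k^{3g}$ vertices, girth at least $g$, and chromatic number at least $k$.
\end{thm}

Thus all the hole lengths of a graph with chromatic number $k$ may lie between some $L$ and $k^{3L}$, and the most we could hope for is that an interval of this kind is always filled. Our main result says that it is, as soon as the chromatic number exceeds a power of $\log|G|$.

\begin{thm}\label{main}
Let $d\ge100$ and $\kappa\ge1$ be integers, and let $G$ be a graph with $|G|\le 2^d$, $\omega(G)\le\kappa$ and $\chi(G)>d^{200\kappa}$. Then there is an integer $L\ge4$ such that $G$ has holes of all the lengths $L,L+1,\ldots,d^L$.
\end{thm}

Some hypothesis on $|G|$ is necessary. In section~\ref{sec:sets} we describe triangle-free $n$-vertex graphs with chromatic number of order $\log n/\log\log n$ whose hole lengths include no interval from $L$ to $2^L$. We have not tried to optimize the constants.

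One consequence of \ref{main} tells us when a hole of a single specified length must occur.

\begin{thm}\label{single}
Let $\ell\ge4$ and $\kappa\ge 1$ be integers. If $G$ has $n\ge 1$ vertices, $\omega(G)\le\kappa$, and $G$ has no $\ell$-hole, then $\chi(G)\le(\ell n^{1/\ell})^{800\kappa}$.
\end{thm}
\noindent{\bf Proof of \ref{single}, assuming \ref{main}.}\ \
Put $x=\ell n^{1/\ell}$ and $d=\lfloor x^4\rfloor$. Then $d\ge100$ and $d\ge x\ge\log n$. If $\chi(G)>d^{200\kappa}$, let $L$ be as in \ref{main}. Since $d^L\le n<d^\ell$, we have $L<\ell\le d\le d^L$, and so $G$ has an $\ell$-hole.~\bbox

For fixed $\kappa\ge2$ and all $4\le\ell\le n$, this is best possible up to the constant in the exponent. Indeed, for an absolute constant $\varepsilon>0$, \ref{girth} gives $n$-vertex graphs of girth more than $\ell$ with $\chi\ge n^{\varepsilon/\ell}$, and triangle-free graphs on fewer than $\ell$ vertices with $\chi\ge\ell^{\varepsilon}$.

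A second consequence is a complete answer to the polylogarithmic version of the question about constricting sets.

\begin{thm}\label{sets}
Let $F$ be an infinite set of integers, with members $4\le f_1<f_2<\cdots$. The following are equivalent:
\begin{itemize}
\item for every $\kappa$ there exists $c$ such that $\chi(G)\le(\log|G|)^c$ whenever $|G|\ge4$, $\omega(G)\le\kappa$, and $G$ has no hole with length in $F$;
\item there exists $A$ such that $f_{i+1}\le f_i^{Af_i}$ for all $i$.
\end{itemize}
\end{thm}

By \ref{girth}, a constricting set must satisfy $f_{i+1}\le A^{f_i}$ for some $A$. So every set that is not ruled out by graphs of large girth is constricting up to a polylogarithmic factor. This applies to all sets of positive lower density, to the primes, and even to the set given by $f_1=5$ and $f_{i+1}=3^{f_i}$, which is not constricting. We do not prove bounds independent of $|G|$. In particular, we do not settle the conjecture on positive lower density, and \ref{main} does not imply \ref{residues}.

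Much more is known about cycles that need not be induced. The analogue of \ref{single} is the cycle-complete Ramsey bound of Erd\H{o}s, Faudree, Rousseau and Schelp~\cite{efrs}. Liu and Montgomery~\cite{lm} found long intervals of even cycle lengths in graphs of large average degree, and of odd lengths in graphs of large chromatic number. Liu, Yu and Zeng~\cite{lyz} recently obtained the optimal forms: average degree $k$ forces all even lengths in an interval like that of \ref{main}, while large chromatic number forces all odd lengths in a polynomially long interval.

For induced subgraphs, the closest results we know are the following. Scott, Seymour and Spirkl~\cite{pure} found holes of specified length in sparse graphs that have no large anticomplete pair of sets. Nguyen, Scott and Seymour~\cite{nss} proved a polylogarithmic bound on chromatic number when the clique number is bounded and {\em all} induced subdivisions of some graph are excluded. Bierbaumer and Buci\'c~\cite{bb} did the same when an induced forest is excluded.

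We work with stable sets rather than colourings. For $X\subseteq V(G)$, let $\alpha(X)$ and $\omega(X)$ be the largest sizes of a stable set and of a clique included in $X$. The {\em Hall ratio} $h(X)$ is the maximum of $|Y|/\alpha(Y)$ over nonempty $Y\subseteq X$; we put $h(\emptyset)=0$ and $h(G)=h(V(G))$. For an integer $d\ge100$ and a real $\tau\ge1$, we call $G$ {\em $(d,\tau)$-standard} if $|G|\le2^d$, and $h(X)\le\tau$ for every $X\subseteq V(G)$ with $\omega(X)<\omega(G)$.

A set $X$ is an {\em $r$-ball} if it contains a vertex, its {\em centre}, whose distance in $G[X]$ from each member of $X$ is at most $r$. For an integer $r\ge1$ and a real $D\ge1$, a $(d,\tau)$-standard graph is {\em $(r,D)$-controlled} if every set $X$ with $h(X)>D\tau$ includes an $r$-ball with Hall ratio at least $h(X)/D$. This is a quantitative variant of the notion of control in~\cite{residue}. The proof of \ref{main} rests on two statements. The first says that control produces short holes, and the second says that a missing long hole produces control.

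\begin{thm}\label{short}
Let $G$ be $(d,\tau)$-standard and $(r,D)$-controlled. If $\ell\ge3r+2$ is an integer and $h(G)\ge2D^2\ell^2d^6\tau$, then $G$ has an $\ell$-hole.
\end{thm}

\begin{thm}\label{long}
Every $(d,\tau)$-standard graph $G$ is $(d,2)$-controlled. If $\ell\ge d^7$ is an integer and $G$ has no $\ell$-hole, then $G$ is also $(3q+1,\,d^{40}\ell^{2/q})$-controlled for every integer $q\ge1$.
\end{thm}

\noindent{\bf Proof of \ref{main}, assuming \ref{short} and \ref{long}.}\ \
Repeatedly removing a largest stable set shows that $\chi(G)\le h(G)\ln|G|+1\le d\,h(G)$. Hence $h(G)>d^{200(\kappa-1)}$. Let $h_j$ be the largest Hall ratio of a set with clique number at most $j$. Since $h_1=1$, some $j\in\{2,\ldots,\kappa\}$ has $h_j>d^{200}h_{j-1}$. Put $\tau=h_{j-1}$. After passing to an induced subgraph that attains $h_j$, we may assume that $G$ is $(d,\tau)$-standard and $h(G)>d^{200}\tau$.

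As $G$ is $(d,2)$-controlled, \ref{short} gives holes of all lengths from $3d+2$ to $d^{14}$. Let $f$ be the largest integer less than $3d+2$ that is not a hole length of $G$, and let $f'$ be the next integer after $f$ that is not a hole length. Thus $f\ge3$ and $f'>d^{14}$. If $f'>d^{f+1}$, then $L=f+1$ is as required.

Suppose that $f'\le d^{f+1}$. Then $f\ge14$. Put $q=\lfloor(f-5)/9\rfloor\ge1$ and $r=3q+1$, so that $3r+2\le f$ and $f+1\le9q+14\le23q$. By \ref{long} with $\ell=f'$, the graph is $(r,D)$-controlled for some $D\le d^{86}$. Since $f\le4d$, we have $2D^2f^2d^6\le d^{200}$. So $G$ has an $f$-hole by \ref{short}, contrary to the choice of $f$.~\bbox

Section~\ref{sec:tools} collects some lemmas. Section~\ref{sec:exact} contains the main idea, a way to make paths of an exact length, and ends with the proof of \ref{short}. We prove \ref{long} in section~\ref{sec:long}, and \ref{sets} in section~\ref{sec:sets}.

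\section{Balls, expanders and covers}\label{sec:tools}

In this section and the next two, $G$ is a $(d,\tau)$-standard graph. For $X\subseteq V(G)$, let $N(X)$ be the set of vertices outside $X$ with a neighbour in $X$, and let $N[X]=X\cup N(X)$. We use the same notation for single vertices and for paths. Two sets are {\em anticomplete} if they are disjoint and no edge joins them, and $B$ {\em covers} $X$ if $X\subseteq N(B)$.

The following facts will be used without further mention.
\begin{itemize}
\item We have $h(X\cup X')\le h(X)+h(X')$. The Hall ratio of a union of pairwise anticomplete sets is the largest of their Hall ratios, because $\alpha$ is additive over such sets.
\item If a connected set $X$ is divided into layers by distance in $G[X]$ from one vertex, then some layer has Hall ratio at least $h(X)/2$. (Consider the even layers and the odd layers.)
\item Every vertex $v$ has $h(N(v))\le\tau$. Hence $|N[v]\cap Y|\le2\tau\alpha(Y)$ for all $Y\subseteq V(G)$.
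\end{itemize}

The first lemma is the usual ball-growing argument, as in~\cite{efrs}.

\begin{thm}\label{carve}
Let $J$ be a graph, let $r\ge1$ be an integer, and let $D\ge1$ satisfy $D^r\ge|J|$. Then $J$ has pairwise anticomplete $r$-balls whose union has at least $|J|/D$ vertices.
\end{thm}
\Proof
Choose a vertex, and let $B_i$ be the set of vertices within distance $i$ of it. Since $|B_r|\le D^r$, some $i<r$ has $|B_{i+1}|\le D|B_i|$. Take $B_i$ as one ball, delete $B_{i+1}$, and apply induction.~\bbox

Applying this to a subset of $X$ that attains $h(X)$, with $r=d$ and $D=2$, we obtain the first assertion of \ref{long}.

\begin{thm}\label{control}
$G$ is $(d,2)$-controlled.
\end{thm}

A nonempty set $Y\subseteq V(G)$ is an {\em expander} if $|N(Z)\cap Y|\ge|Z|/(2d)$ for all $Z\subseteq Y$ with $|Z|\le|Y|/2$. We find expanders by an extremal choice of the kind used for average degree by Koml\'os and Szemer\'edi~\cite{ks} and by Shapira and Sudakov~\cite{shapira}.

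\begin{thm}\label{expander}
Every nonempty $X\subseteq V(G)$ includes an expander $Y$ with $|Y|\ge h(X)\alpha(Y)/2$.
\end{thm}
\Proof
Choose a nonempty $Y\subseteq X$ that maximizes $|Y|^{1-1/d}/\alpha(Y)$. The maximum is at least $h(X)/2$, because $|G|^{1/d}\le2$; so $|Y|\ge h(X)\alpha(Y)/2$. By the choice of $Y$, every $Z\subseteq Y$ satisfies
$$\alpha(Z)/\alpha(Y)\ge(|Z|/|Y|)^{1-1/d}.$$
Now let $|Z|\le|Y|/2$, and put $Z'=Y\setminus N[Z]$. Since $\alpha(Z)+\alpha(Z')\le\alpha(Y)$, the displayed inequality for $Z$ and $Z'$ gives $2^{1/d}|Z|+|Z'|\le|Y|$. Therefore $|N(Z)\cap Y|\ge(2^{1/d}-1)|Z|\ge|Z|/(2d)$.~\bbox

The last lemma is a standard sampling argument.

\begin{thm}\label{unique}
If $B$ covers $X$, then there are $B'\subseteq B$ and $X'\subseteq X$ such that $|X'|\ge|X|/(6d)$ and each vertex of $X'$ has exactly one neighbour in $B'$.
\end{thm}
\Proof
For some $j\in\{0,\ldots,d-1\}$, at least $|X|/d$ vertices of $X$ have at least $2^j$ and fewer than $2^{j+1}$ neighbours in $B$. Put each vertex of $B$ into $B'$ independently with probability $p=2^{-j-2}$. If one of these vertices of $X$ has $a$ neighbours in $B$, then $1/4\le ap\le1/2$, and it has exactly one neighbour in $B'$ with probability at least $ap(1-ap)\ge1/6$. The result follows by taking expectations.~\bbox

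\section{Paths of exact length}\label{sec:exact}

Gy\'arf\'as's argument~\cite{gyarfas} grows an induced path of any desired length from a given vertex, but gives little control over where the path ends. A breadth-first search reaches many vertices, but after an unknown number of steps. We pass gradually from the search to the path, in such a way that the number of vertices reached by a fixed time never falls by much more than half. At some stage this number lies between an eighth and a half of the total, and then expansion makes the next layer large.

\begin{thm}\label{raise}
Let $Y$ be an expander, let $A$ cover $Y$, and let $t\ge2$ be an integer with $|Y|\ge64dt\tau\alpha(Y)$. Then there are $U,W\subseteq Y$ such that
\begin{itemize}
\item $U$ covers $W$, and $|W|\ge|Y|/(32d)$; and
\item each $u\in U$ is the last vertex of an induced path $P_u$ of length $t-1$, with its first vertex in $A$ and the others in $Y$, such that $V(P_u)\setminus\{u\}$ is anticomplete to $W$.
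\end{itemize}
\end{thm}
\Proof
Put $\Delta=2\tau\alpha(Y)$. Thus $|N[v]\cap Y|\le\Delta$ for every vertex $v$, and $t\Delta\le|Y|/(32d)$.

Call an induced path {\em descending} if its first vertex is in $A$ and the others are in $Y$. For $0\le i\le t-1$, a {\em stalk of height $i$} is a pair $(Q,F)$, where $Q$ is a descending path with $i$ vertices, and $F$ is a set of vertices each of which can be appended to $Q$ to give a descending path. (If $i=0$, then $Q$ is null and $F\subseteq A$.) Write $Y_Q=Y\setminus N[Q]$; this set is disjoint from $F$. The {\em reach} $R(Q,F)$ is the set of vertices of $Y_Q$ within distance $t-1-i$ of $F$ in $G[F\cup Y_Q]$. A shortest path from $F$ has only one vertex in $F$, so
$$R(Q,F)=\bigcup_{f\in F}R(Q,\{f\}).$$
The stalk is {\em rich} if $|R(Q,F)|\ge|Y|/4-i\Delta$.

The stalk of height zero with $F=A$ is rich, since its reach is $Y$. Choose a rich stalk $(Q,F)$ with height $i$ maximum, and then with $F$ minimal. Put $R=R(Q,F)$. Then $|R|\ge|Y|/8>0$, and so $F\ne\emptyset$ and $i\le t-2$.

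\step{1}{$|R|\le|Y|/2$.}
Suppose first that $F=\{f\}$. Let $Q'$ be obtained by appending $f$ to $Q$, and let $F'=N(f)\cap Y_Q$. Then $(Q',F')$ is a stalk of height $i+1$, and $Y_{Q'}=Y_Q\setminus F'$. For $y\in R\setminus F'$, a shortest path from $f$ to $y$ in $G[\{f\}\cup Y_Q]$ has its second vertex in $F'$ and all later vertices in $Y_{Q'}$. Hence $R\setminus F'\subseteq R(Q',F')$. Since $|F'|\le\Delta$, the stalk $(Q',F')$ is rich, contrary to the maximality of $i$.

So $F$ is the union of two proper subsets. Neither makes a rich stalk with $Q$, so each has reach of size less than $|Y|/4$, and (1) follows.

\medskip
Let $W=N(R)\cap Y_Q$. By (1) and expansion,
$$|W|\ge\frac{|R|}{2d}-i\Delta\ge\frac{|Y|}{16d}-\frac{|Y|}{32d}=\frac{|Y|}{32d}.$$
In $G[F\cup Y_Q]$, every vertex of $W$ has distance exactly $t-i$ from $F$. Let $U$ be the set of vertices at distance $t-1-i\ge 1$ from $F$; then $U\subseteq Y$ and $U$ covers $W$. For $u\in U$, let $P_u$ consist of $Q$ followed by a shortest path from $F$ to $u$ in $G[F\cup Y_Q]$. Since $V(Q)$ is anticomplete to $Y_Q$, this is a descending path of length $t-1$, and $V(P_u)\setminus\{u\}$ is anticomplete to $W$.~\bbox

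Next we close one of these paths into a hole. A {\em frame over $X$} consists of two sets $B_0,B_1$, each covering $X$, together with an induced path $P(b_0,b_1)$ between $b_0$ and $b_1$ for all distinct $b_0\in B_0$ and $b_1\in B_1$, such that the interior of each of these paths is anticomplete to $X$. The paths are the {\em arches} of the frame. The sets $B_0,B_1$ may intersect, and different arches may meet in any way.

We must ensure that the end of an arch has only one neighbour on the path that it is to close. For this we use a random choice, like the one by which K\"orner, Pilotto and Simonyi~\cite{kps} compared local and fractional chromatic numbers.

\begin{thm}\label{frame}
Let $G$ be $(r,D)$-controlled, and let $\ell,m$ be positive integers. Suppose that there is a frame over $X$ all of whose arches have length between $\ell-m$ and $\ell-r-4$, and that $h(X)\ge Dm^2d^6\tau$. Then $G$ has an $\ell$-hole.
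\end{thm}
\Proof
Apply \ref{unique} to $B_1$ and a subset of $X$ that attains $h(X)$. We obtain $B\subseteq B_1$ and $X_1\subseteq X$, with $h(X_1)\ge h(X)/(6d)>D\tau$, such that each $x\in X_1$ has a unique neighbour $\pi(x)$ in $B$. By control, $X_1$ includes an $r$-ball $X_2$ with $h(X_2)\ge m^2d^5\tau/6$.

Let $b_0\in B_0$ be adjacent to the centre of $X_2$, and let $L_0,\ldots,L_{r+1}$ be the distance layers from $b_0$ in $G[X_2\cup\{b_0\}]$. Choose $j$ with $h(L_j)\ge m^2d^5\tau/12$. Then $j\ge2$, since $h(L_0),h(L_1)\le\tau$. In particular $\pi(x)\ne b_0$ for $x\in L_j$. The arches have at most $m$ different lengths. Hence there exists $p$ such that the vertices $x\in L_j$ for which $P(b_0,\pi(x))$ has length $p$ form a set of Hall ratio at least $md^5\tau/12$. By \ref{expander}, this set includes an expander $Y$ with
$$|Y|\ge md^5\tau\alpha(Y)/24.$$

Put $t=\ell-p-j-1$. Then $2\le t\le m$, so \ref{raise} applies with $A=L_{j-1}$; let $U,W$ and the paths $P_u$ be as there. By \ref{unique}, there are $U'\subseteq U$ and $W_1\subseteq W$, with $|W_1|\ge|Y|/(192d^2)$, such that each $y\in W_1$ has a unique neighbour $u(y)$ in $U'$.

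For $y\in W_1$, let $Q_y$ be the path that runs from $b_0$ through the layers $L_0,\ldots,L_{j-1}$, using one vertex of each, to the first vertex of $P_{u(y)}$; then follows $P_{u(y)}$; and then ends at $y$. Since $L_0\cup\cdots\cup L_{j-2}$ is anticomplete to $Y$, this path is induced, and its vertices other than $u(y)$ and $y$ form a set anticomplete to $W$. Its length is $(j-1)+(t-1)+1=\ell-p-2<m$, and all its vertices except $b_0$ lie in $X_1$.

\step{1}{There exists $W_2\subseteq W_1$ with $h(W_2)>\tau$ such that, if $y,y'\in W_2$ and $\pi(y)\ne\pi(y')$, then $\pi(y')$ has no neighbour in $V(Q_y)\setminus\{b_0\}$.}
Let $C_y=\{\pi(x):x\in V(Q_y)\setminus\{b_0\}\}$. This is exactly the set of vertices of $B$ with a neighbour in $V(Q_y)\setminus\{b_0\}$; it contains $\pi(y)$ and has at most $m$ members. Select each vertex of $B$ independently with probability $1/m$, and let $W_2$ be the set of $y\in W_1$ for which $\pi(y)$ is selected and no other member of $C_y$ is. The assertion about $y,y'$ then holds, because $\pi(y')$ is selected. Each $y\in W_1$ lies in $W_2$ with probability at least $\frac1m(1-\frac1m)^{m-1}\ge\frac1{3m}$. So for some outcome,
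$$|W_2|\ge\frac{|Y|}{576md^2}\ge\frac{d^3\tau\alpha(Y)}{13824}>\tau\alpha(Y)\ge\tau\alpha(W_2),$$
and (1) follows.

\step{2}{There are adjacent $y,y'\in W_2$ with $\pi(y)\ne\pi(y')$ and $u(y)\ne u(y')$.}
Since $h(W_2)>\tau$, the set $W_2$ includes a clique of size $\omega(G)$. No vertex is adjacent to all members of this clique, so neither $\pi$ nor $u$ is constant on it. Take two of its vertices with different values of $\pi$. If they have the same value of $u$, take a third with a different value of $u$; it differs from one of the first two in its value of $\pi$ as well. So (2) holds.

\medskip
Let $y,y'$ be as in (2), and put $b=\pi(y')$. As $u(y')$ is the only neighbour of $y'$ in $U'$, the vertex $y'$ is nonadjacent to $u(y)$, and so $y$ is its only neighbour in $Q_y$. By (1), $b$ has no neighbour in $V(Q_y)\setminus\{b_0\}$. The arch $P(b_0,b)$ is induced, has length $p$, and has interior anticomplete to $X$. Hence $Q_y$, the edges $yy'$ and $y'b$, and $P(b_0,b)$ form a hole of length $(\ell-p-2)+2+p=\ell$.~\bbox

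\noindent{\bf Proof of \ref{short}.}\ \
Take an $r$-ball with Hall ratio at least $h(G)/D$, and let $L_0,\ldots,L_r$ be its distance layers from the centre. Some layer has $h(L_j)\ge D\ell^2d^6\tau$, and then $j\ge2$. Put $B_0=B_1=L_{j-1}$. For distinct $b_0,b_1\in L_{j-1}$, let $P(b_0,b_1)$ be a shortest path between them with interior in $L_0\cup\cdots\cup L_{j-2}$. This gives a frame over $L_j$ whose arches have length at most $2r-2\le\ell-r-4$. Now apply \ref{frame} with $m=\ell$.~\bbox

\section{Long holes}\label{sec:long}

The holes given by \ref{short} have length at most polynomial in $h(G)$. In \ref{frame}, however, only the spread of the arch lengths matters, and the arches themselves may be very long. We construct long arches inside an expander in which most vertices have small degree. As in~\cite{lm}, we lengthen a path while keeping a large set within easy reach of each of its ends.

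\begin{thm}\label{giant}
Let $Y$ be an expander, let $|Y|/d^5\le z\le|Y|/d^2$, and let $Z\subseteq Y$ with $|Z|\le z$. Then $Y\setminus Z$ includes a $d^6$-ball $H$ with $|Y\setminus H|\le5dz$. In particular $|H|>|Y|/2$.
\end{thm}
\Proof
Apply \ref{carve} to $G[Y\setminus Z]$ with $r=d^6$ and $D=1+d^{-5}$; note that $D^r\ge2^d$. We obtain pairwise anticomplete $d^6$-balls that together miss at most $z+|Y|/d^5\le2z$ vertices of $Y$. If a union of some of these balls has at most $|Y|/2$ vertices, then by expansion it has at most $4dz\le|Y|/25$ vertices.

If every ball had at most $|Y|/2$ vertices, then each would have at most $|Y|/25$, and some union of balls would have size more than $|Y|/25$ and at most $2|Y|/25$, which is impossible. So one ball $H$ has more than $|Y|/2$ vertices. The others have at most $4dz$ vertices in total, and hence $|Y\setminus H|\le4dz+2z\le5dz$.~\bbox

\begin{thm}\label{light}
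Let $\ell\ge d^7$ be an integer, and let $Y$ be an expander with $|Y|\ge d^{39}\tau\alpha(Y)$. Suppose that $Z_0\subseteq Y$ has at most $|Y|/d^5$ vertices, and that every $1$-ball included in $Y\setminus Z_0$ has at most $|Y|/(\ell d^5)$ vertices. Then $G$ has an $\ell$-hole.
\end{thm}
\Proof
Write $y=|Y|$ and $R=d^6$. In this proof, paths and neighbourhoods are taken in $G[Y\setminus Z_0]$. Thus $|N[P]|\le y/d^5$ for every path $P$ with at most $\ell$ vertices. A {\em giant} means an $R$-ball included in $Y\setminus Z_0$ with more than $y/2$ vertices. Every two giants intersect.

By \ref{giant} there is a giant $H_0$. Let $K\subseteq H_0$ be a minimal $R$-ball with $|N[K]|\ge y/d^3$. It has more than one vertex, and deleting a vertex farthest from its centre leaves an $R$-ball. Therefore
$$y/d^3\le|N[K]|\le2y/d^3.$$

A {\em tether} is a pair $(P,H)$, where $P$ is an induced path with ends $u,v$ (possibly equal) and $H$ is a giant, such that
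\begin{itemize}
\item $K$ is anticomplete to $H$, and both are disjoint from $V(P)$;
\item $u$ is the unique vertex of $P$ with a neighbour in $K$; and
\item $v$ is the unique vertex of $P$ with a neighbour in $H$.
\end{itemize}
Its {\em length} is the length of $P$.

\step{1}{There is a tether with length between $\ell-10R$ and $\ell-8R$.}
By \ref{giant}, some giant $H$ is disjoint from $N[K]$. It meets $H_0$, so a shortest path between $K$ and $H$ has length at least two and at most $2R$. The interior of such a path forms a tether with $H$, of length less than $2R\le\ell-8R$.

Now let $(P,H)$ be a tether of length at most $\ell-8R$, with ends $u,v$ as above. Since $|Z_0\cup N[K]\cup N[P]|\le y/d^2$, there is a giant $H'$ disjoint from $N[K]\cup N[P]$, by \ref{giant}. It meets $H$. So a shortest path from $v$ to $H'$ in $G[\{v\}\cup H\cup H']$ has length at least two and at most $2R+1$, and its interior lies in $H$. Append this interior to $P$. Since $H$ is anticomplete to $K\cup(V(P)\setminus\{v\})$, the resulting path forms a tether with $H'$, and the length has grown by at least one and at most $2R$. Repeating this step gives (1).

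\medskip
Fix a tether $(P,H)$ as in (1), with ends $u,v$. Let $E$ be the set of vertices of $Y\setminus Z_0$ that are not in $N[K]\cup V(P)$ and have no neighbour in $V(P)\setminus\{v\}$. Then $H\subseteq E$. For $x\in N(K)\setminus N[P]$, let $a(x)$ be the least distance in $G[K\cup\{u\}]$ from $u$ to a neighbour of $x$. Let $b(x)$ be the least distance in $G[E\cup\{v\}]$ from $v$ to a neighbour of $x$ (possibly infinite). Thus $1\le a(x)\le2R+1$ and $b(x)\ge1$. Let $S$ be the set of these vertices $x$ with $b(x)\le4R$.

\step{2}{$|S|>y/d^5$.}
Suppose not. Apply \ref{giant} to $Z_0\cup N[P]\cup S$, with $z=3y/d^5$. We obtain a giant $H'$, disjoint from $N[P]\cup S$, that misses at most $15y/d^4<|N[K]|$ vertices of $Y$. So $H'$ meets $N[K]$, as well as $H$. Walk from $v$ through $H$ to a vertex of $H\cap H'$, in at most $2R+1$ steps. Then continue along a shortest path in $G[H']$ to $N[K]$, arriving at a vertex $x$ after at most $2R$ further steps. All internal vertices of this walk lie in $E$. Hence $x\in N(K)\setminus N[P]$ and $b(x)\le4R$. But then $x\in S\cap H'$, a contradiction. So (2) holds.

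\medskip
The pair $(a(x),b(x))$ takes at most $9R^2$ values on $S$. So it takes one value $(a,b)$ on a set $X\subseteq S$ with $|X|\ge y/d^{18}$, and then
$$h(X)\ge|X|/\alpha(Y)\ge d^{21}\tau\ge2(10R)^2d^6\tau.$$
Let $B_0$ be the set of vertices at distance $a$ from $u$ in $G[K\cup\{u\}]$, and let $B_1$ be the set of vertices at distance $b$ from $v$ in $G[E\cup\{v\}]$. Both cover $X$. For $b_0\in B_0$ and $b_1\in B_1$, let $P(b_0,b_1)$ be the union of $P$ with shortest paths from $u$ to $b_0$ and from $v$ to $b_1$ in these two graphs.

This path is induced, because $K$ is anticomplete to $E\cup(V(P)\setminus\{u\})$ and $E$ is anticomplete to $V(P)\setminus\{v\}$. Its interior is anticomplete to $X$, by the definitions of $a(x)$ and $b(x)$ and since $X\cap N[P]=\emptyset$. Its length is at least $\ell-10R$ and at most
$$(\ell-8R)+(2R+1)+4R\le\ell-d-4.$$
We have constructed a frame over $X$. By \ref{control}, we may apply \ref{frame} with $r=d$, $D=2$ and $m=10R$, and so $G$ has an $\ell$-hole.~\bbox

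It remains to turn large degrees into control.

\medskip
\noindent{\bf Proof of \ref{long}.}\ \
The first assertion is \ref{control}. For the second, put $D_0=\ell^{2/q}$, and let $X\subseteq V(G)$ with $h(X)>d^{40}D_0\tau$. By \ref{expander}, $X$ includes an expander $Y$ with
$$|Y|\ge h(X)\alpha(Y)/2\ge d^{39}\tau\alpha(Y).$$
Let $s=\lceil|Y|/(\ell d^5)\rceil$. Take a maximal family of disjoint $1$-balls included in $Y$, each with exactly $s$ vertices, and let $Z_0$ be their union. Every $1$-ball included in $Y\setminus Z_0$ has at most $s-1\le|Y|/(\ell d^5)$ vertices. Since there is no $\ell$-hole, \ref{light} implies that $|Z_0|>|Y|/d^5$.

Let $J$ be the graph whose vertices are the members of this family, two being adjacent if an edge of $G$ joins them. Then $|J|\le\ell d^5\le\ell^2=D_0^q$. By \ref{carve}, $J$ has pairwise anticomplete $q$-balls whose union has at least $|J|/D_0$ vertices. These correspond to pairwise anticomplete $(3q+1)$-balls of $G$, included in $Y$, whose union has at least $|Z_0|/D_0$ vertices. One of them has Hall ratio at least
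$$\frac{|Z_0|}{D_0\,\alpha(Y)}\ge\frac{h(X)}{2d^5D_0}\ge\frac{h(X)}{d^{40}D_0}.$$
This completes the proof of \ref{long}, and with it the proof of \ref{main}.~\bbox

\section{Excluding a set of lengths}\label{sec:sets}

We can now deduce the characterization stated in the introduction.

\medskip
\noindent{\bf Proof of \ref{sets}.}\ \
Suppose that the second condition holds; we may take $A$ to be a positive integer. Let $G$ be a graph with $|G|\ge4$ and $\omega(G)\le\kappa$ that has no hole with length in $F$. Put $\lambda=\lceil\log|G|\rceil$ and $d=\max(100,f_1,\lambda)^A$.

Assume that $\chi(G)>d^{200\kappa}$, and let $L$ be as in \ref{main}. Then $d^L\le|G|$, so $L\le\lambda$. Choose $i$ minimum with $f_i\ge L$. If $i=1$ then $f_i\le d\le d^L$. If $i>1$ then $f_{i-1}<L$, and so $f_i\le L^{AL}\le d^L$. In both cases $G$ has an $f_i$-hole, a contradiction. Thus $\chi(G)\le d^{200\kappa}$, and since $\log|G|\ge2$, the first condition holds.

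Conversely, suppose that the first condition holds for $\kappa=2$ with exponent $c>0$, and that the second fails. Choose an integer $a>2c$ with $4^{a-2c}>(6a)^c$, and then $i$ with $f_{i+1}>f_i^{6af_i}$. Let $G$ be given by \ref{girth} with $k=f_i^a$ and $g=f_i+1$. Its girth is more than $f_i$, and $|G|\le f_i^{6af_i}<f_{i+1}$. So $G$ is triangle-free and has no hole with length in $F$. Hence
$$f_i^a\le\chi(G)\le(\log|G|)^c\le(6af_i^2)^c.$$
As $f_i\ge4$, this contradicts the choice of $a$.~\bbox

Finally we show that the logarithms in \ref{main} and \ref{sets} cannot be removed. For integers $k,t\ge2$, apply the generalized Mycielski construction with $t$ layers $k-2$ times, starting from $K_2$. The resulting graph has at most $(t+1)^k$ vertices and no odd cycle of length at most $2t$. By a theorem of Stiebitz (see~\cite{gjs}), its chromatic number is $k$. Take $t$ large and $k=\lfloor t/\log(t+1)\rfloor$, and add isolated vertices until there are $n=2^t$ vertices. We obtain a triangle-free graph with
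$$\chi\ge\frac{\log n}{2\log\log n}$$
in which all odd cycles have length more than $2t$ and at most $2^t$.

If this graph has holes of lengths $L$ and $L+1$, then $L\ge2t$, and so it has no hole of length $2^L$. Thus chromatic number of order $\log n/\log\log n$ does not suffice for the conclusion of \ref{main}. Moreover, if $F$ is given by $f_1=5$ and $f_{i+1}=3^{f_i}$, and we take $t=f_i$, then the graph has no hole with length in $F$. This set satisfies the conditions of \ref{sets}, but it is not constricting, and the exponent $c$ cannot be taken less than one.

\end{document}
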